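# EXACT POWER CORRECTIONS FROM THE BOREL TRANSFORM AT AN INFRARED FIXED POINT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

When the coupling has an infrared fixed point, renormalon integrals differ from their Borel sums by power corrections. One linear formula is shown to give the exact amplitude from its Borel transform and the position of the fixed point, for any Borel summable beta function, any number of chains and any finite operator mixing. It holds unless an infrared dimension is an integer multiple of the critical exponent, in which case no such formula can exist. The strong coupling ansatz previously used to normalize the power correction is proved under a condition on the complex zeros of the beta function, and is shown to have counterexamples at four loops.

---

Integrals over a running coupling keep their renormalons when the coupling has an infrared (IR) fixed point in place of a space-like Landau singularity [1,2] (see also [3]). They are then unambiguous, and differ from their Borel sums by complex power corrections. At two loops the correction is accounted for by ending the Borel integral at the renormalon [1,2]. Dokshitzer and Uraltsev [2] argued that this is special to two loops, and that in general any repair of the Borel prescription must be fitted to the dynamics and to the observable. Grunberg [4] proposed to read the normalization of the power correction from the behavior of the Borel transform at infinity. His result concerns a single chain and rests on an ansatz, which was checked through three loops and used again in [5]. A different proposal, based on the analytic structure at zero coupling, was made in [6] and examined in [7].

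I shall show that a universal prescription does exist, that it needs no ansatz, and that it breaks down exactly when the perturbation series ceases to determine the amplitude. I shall then return to the ansatz itself.

The model of [1,2,4] is
$$R=n\int_0^{Q^2}\frac{dk^2}{k^2}\left(\frac{k^2}{Q^2}\right)^n\alpha(k),\qquad n>0. \tag{1}$$
With $t=\ln(Q^2/\Lambda^2)$, the coupling $\alpha=\alpha(Q)$ obeys $d\alpha/dt=\beta(\alpha)=-\beta_0\alpha^2-\beta_1\alpha^3-\dots$, where $\beta_0>0$. Let $\alpha_{IR}$ be the first positive zero of $\beta$. Unless stated otherwise it is simple, with critical exponent $\omega=\beta'(\alpha_{IR})>0$. I use the variables
$$u=\frac1\alpha,\qquad u_*=\frac1{\alpha_{IR}},\qquad v=u-u_*,\qquad \frac{du}{dt}=B(u)\equiv-\frac{\beta}{\alpha^2}. \tag{2}$$
Since $B=\omega v+O(v^2)$, the function $e^{\omega t}$ is holomorphic at $v=0$. I fix $\Lambda$ by $e^{\omega t}=v+O(v^2)$.

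For an amplitude with perturbation series $\sum_{k\ge0}r_k\alpha^k$, the Borel transform and Borel sum are
$$\hat R(z)=\sum_{k\ge0}r_{k+1}\frac{z^k}{k!},\qquad R_{PT}=r_0+\int_0^{\infty e^{i\theta}}dz\,e^{-uz}\hat R(z), \tag{3}$$
where a fixed angle $0<\theta<\pi/2$ avoids the renormalons. For Eq. (1) one has $R=R_{PT}+C(\Lambda^2/Q^2)^n$. Putting $s=n/\omega$, the result of [4] is that
$$C=-K\,\Gamma(s)\qquad\text{if}\qquad \hat R(z+i0)\simeq K\,e^{u_*z}z^{s-1}\quad(z\to+\infty). \tag{4}$$

The two-loop case shows what to look for. There, with $z_n=n/\beta_0$, one has [1,2]
$$\hat R(z)=e^{u_*z}\left(1-\frac z{z_n}\right)^{s-1},\qquad R=\int_0^{z_n}dz\,e^{-uz}\hat R(z). \tag{5}$$
Expand the Borel kernel $e^{-uz}$ around the fixed point. The resulting moments of $\hat R$ diverge, so I regulate them with Mittag-Leffler's factor [8] and take Hadamard's finite part:
$$G_k(\epsilon)=\int_0^{\infty e^{i\theta}}dz\,\frac{(-z)^k\,e^{-z/\alpha_{IR}}\,\hat R(z)}{\Gamma(1+\epsilon z)},\qquad \mu_k=\mathop{\rm f.p.}_{\epsilon\to0^+}G_k(\epsilon). \tag{6}$$
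The regulator decays faster than any exponential on the ray. The finite part means that $G_k(\epsilon)-\mu_k$ equals, up to $o(1)$, a finite combination of terms $\epsilon^\lambda\ln^l\epsilon$ with $\lambda\ne0$ and ${\rm Re}\,\lambda\le0$. Such a combination has a limit only if it vanishes identically. Hence $\mu_k$ is unique, and the exponents need not be known in advance.

For Eq. (5), turn the ray onto the real axis and put $z=z_n+y/\epsilon$ in the region $z>z_n$. This region contributes $\epsilon^{-s-k}$ times a power series in $\epsilon$, so its finite part is zero if $s$ is not an integer. Only $0<z<z_n$ contributes to $\mu_k$, and $\sum_k\mu_kv^k/k!$ is the exact amplitude. In this form the two-loop result generalizes.

To state the generalization, call a function $g(\alpha)$ *admissible* if it is holomorphic near the segment $0<\alpha\le\alpha_{IR}$ and, for small $\alpha>0$, equals its Borel sum as in Eq. (3). Here $\hat g$ must be holomorphic near the closed ray and exponentially bounded on it. Polynomials are admissible, but divergent series are allowed too. I assume that $\beta$, and $B$, are admissible, which makes precise the notion of a fixed point of perturbative origin. Sums, products and $t$-derivatives of admissible functions are then admissible.

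The amplitudes to be considered are
$$R=c_0(\alpha)+c(\alpha)\cdot Y,\qquad \frac{dY}{dt}+N(\alpha)\,Y=f(\alpha), \tag{7}$$
where $Y$ has finitely many components and all entries of $c_0,c,N,f$ are admissible. This is the renormalization group equation of operators which mix with one another and with the identity. The matrix $N$ contains their canonical and anomalous dimensions. I assume that the eigenvalues of $N(0)$ are positive, and that the eigenvalues $\Delta_i$ of $N(\alpha_{IR})$, the IR dimensions, have positive real parts.

Both limits of $N$ thus have their spectrum in the right half-plane. The evolution matrix of the homogeneous equation therefore obeys
$$\|E(t,t')\|\le M\,e^{-\kappa(t-t')},\qquad t\ge t', \tag{8}$$
for some $\kappa>0$ ($M$ will denote various constants). So there is exactly one solution bounded for $Q\to0$, namely $Y=\int_{-\infty}^tdt'\,E(t,t')f$. It defines the exact amplitude.

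Eq. (1) is the case $N=n$, $f=n\alpha$. The class (7) is closed under sums, products and the integration
$$I_ng\,(t)=\int_{-\infty}^tdt'\,e^{n(t'-t)}g(t'). \tag{9}$$
Indeed, adjoining the products of components, or the function $I_nR$, gives a block triangular system whose new eigenvalues are sums of old ones, or $n$. The class therefore contains every convergent integral of $\alpha(k_1)\cdots\alpha(k_r)$ over $k_1<\dots<k_r<Q$, weighted by powers and logarithms of the $k_i^2/Q^2$.

The main result is the following alternative.

**(A)** *If no $\Delta_i$ is a positive integer multiple of $\omega$, all the finite parts (6) exist, and for every $0<\alpha\le\alpha_{IR}$*
$$R=r_0+\lim_{\eta\to0^+}\sum_{k=0}^\infty\frac{\mu_k}{k!\,\Gamma(1+\eta k)}\left(\frac1\alpha-\frac1{\alpha_{IR}}\right)^k. \tag{10}$$
*Near $\alpha_{IR}$ the series converges with $\eta=0$.*

**(B)** *If some $\Delta_i$ is a positive integer multiple of $\omega$, then for the same $\beta$ and $N$ there are admissible $f,c_0,c$ such that $R\not\equiv0$ while every $r_k$ vanishes.*

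Eq. (10) is linear in the perturbation series, and its only other input is the number $\alpha_{IR}$. One does not need to know which equation (7) the amplitude satisfies.

The proof of (A) starts in Borel space. Put $Y_0=N(0)^{-1}f(0)$. The Borel transform of Eq. (7), which extends the equation of [1,4], is
$$\big(N(0)-\beta_0z\big)\hat Y(z)=\hat f(z)-\hat N(z)Y_0+\int_0^zdy\,\big[y\hat B(z-y)-\hat N(z-y)\big]\hat Y(y). \tag{11}$$
The matrix on the left is singular only at the renormalons, which lie on the positive axis. On the ray its inverse is bounded by $M/(1+|z|)$. Eq. (11) is thus a Volterra equation of the second kind, and iteration gives a solution holomorphic near the closed ray.

If the given transforms are $O(e^{a|z|})$, then $\chi(x)=(1+x)e^{-ax}|\hat Y(xe^{i\theta})|$ satisfies $\chi(x)\le M+M\int_0^x\chi$. Gronwall's inequality gives $\chi\le Me^{Mx}$. The Borel sum $Y_{PT}$ therefore exists for large $u$ and solves Eq. (7). By Eq. (8), $Y-Y_{PT}=O(e^{-\kappa t})$, so $Y$ and $Y_{PT}$ have the same perturbation series, and $R_{PT}=c_0+c\cdot Y_{PT}$.

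The differential equation has no singular point for $v>0$. Hence $R_{PT}$ continues to a half-strip
$$\Sigma=\{{\rm Re}\,v>0,\ |{\rm Im}\,v|\le\delta\}$$
for some small $\delta$, even where the Borel integral itself diverges. Each of its derivatives is bounded in $\Sigma$ away from $v=0$.

Near $v=0$, Eq. (7) reads
$$v\frac{dY}{dv}=\frac vB\,(f-NY),\qquad \frac vB=\frac1\omega+O(v). \tag{12}$$
This is a singular point of the first kind, for which I use two classical facts [9]. Formal power series solutions converge. Homogeneous solutions are finite sums of terms $v^\lambda\ln^lv$ times holomorphic functions, where $\lambda$ is an eigenvalue of the residue matrix, here $-\Delta_i/\omega$.

The matrices $k\omega+N(\alpha_{IR})$ are invertible for all $k\ge0$, so Eq. (12) has a power series solution. It converges and is bounded, so it is the exact $Y$. Consequently
$$R_{PT}=R+\sum_{i,l}v^{-\Delta_i/\omega}\,\ln^lv\;h_{il}(v), \tag{13}$$
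with $R$ and the finitely many $h_{il}$ holomorphic at $v=0$. For Eq. (1), the regularity of $R$ at the fixed point was noticed in [2], and its finiteness there underlies Eq. (4). The further point is that, under the hypothesis of (A), the sum in Eq. (13) contains no integer power of $v$. The exact amplitude is then the single-valued part of the Borel sum at the fixed point.

It remains to show that Eq. (6) extracts this part. Differentiating Eq. (13) gives, for some $\delta'>0$ and uniformly in $\Sigma$,
$$\partial_v^kR_{PT}=\partial_v^kR\big|_{v=0}+\sum_{\lambda,l}a_{\lambda l}\,v^\lambda\ln^lv+O(|v|^{\delta'}). \tag{14}$$
The sum is finite and runs over $\lambda=j-\Delta_i/\omega$ with $j\ge-k$ an integer and ${\rm Re}\,\lambda\le0$. By hypothesis no $\lambda$ is zero. The estimate also holds at large $v$, because the left side is bounded there.

Hankel's representation of $1/\Gamma$ can be written
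$$\frac1{\Gamma(1+x)}=\int_{L_\rho}d\sigma(w)\,e^{-xw},\qquad d\sigma(w)=\frac{\exp(e^w)}{2\pi i}\,dw. \tag{15}$$
Here $\rho$ is any real number, and $L_\rho$ runs from $+\infty-i\pi$ through $\rho-i\pi$ and $\rho+i\pi$ to $+\infty+i\pi$. The measure has total mass 1 and decays doubly exponentially along both legs.

Insert Eq. (15) into Eq. (6), with $\rho$ so large that $u_*+\epsilon L_\rho$ lies inside the half-plane of convergence of the Borel integral. The double integral converges absolutely, and the $z$ integration gives
$$G_k(\epsilon)=\int_{L_\rho}d\sigma(w)\;\partial_v^k(R_{PT}-r_0)\Big|_{v=\epsilon w}. \tag{16}$$
For $\pi\epsilon<\delta$ the contour can be shifted to $\rho=1$ while $\epsilon w$ stays in $\Sigma$.

Now substitute Eq. (14). Each term $v^\lambda\ln^lv$ gives $\epsilon^\lambda$ times a polynomial in $\ln\epsilon$, and the remainder gives $O(\epsilon^{\delta'})$. Therefore
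$$\mu_k=\partial_v^k(R-r_0)\big|_{v=0}. \tag{17}$$
This proves Eq. (10) near the fixed point. Mittag-Leffler's theorem [8] states that if $\sum a_kv^k$ converges near 0, then $\sum a_kv^k/\Gamma(1+\eta k)$ tends, as $\eta\to0^+$, to its analytic continuation at every point that can be reached along a straight segment from 0. Since $R$ is holomorphic near the half-line $v\ge0$, (A) follows.

To prove (B), let $p$ be the smallest positive integer for which $p\omega$ is an IR dimension, and put $x=\alpha_{IR}-\alpha$. The matrices $(k-p)\omega+N(\alpha_{IR})$ are invertible for all $k\ge1$. Frobenius' recursion therefore gives a homogeneous solution $H=x^{-p}h(x)$, with $h$ holomorphic and $h(0)\neq0$. Let $P$ be the Taylor polynomial of $h$ of degree $p-1$, and choose
$$f=\Big(\frac d{dt}+N\Big)\frac P{x^p}=\Big(\frac d{dt}+N\Big)\Big(\frac P{x^p}-H\Big). \tag{18}$$
The first form shows that $f$ has the required properties for $\alpha<\alpha_{IR}$, and the second that it is holomorphic at $\alpha_{IR}$. So $f$ is admissible, and it is a polynomial if $\beta$ and $N$ are.

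The bounded solution is $Y=P/x^p-H$, whence
$$P-x^pY=x^pH. \tag{19}$$
Each component of the left side is an amplitude of the form (7). The right side is not zero, but it is $O(e^{-\kappa t})$ and so has a vanishing perturbation series. This proves (B).

The simplest instance comes from the two-loop example $n=\omega$ of [2], where $\alpha-(1-\alpha/\alpha_{IR})R=\alpha\,e^{-z_nv}$. Similar resonance conditions, and the separation of integer from non-integer powers of a coupling, are familiar in the theory of perturbed fixed points [10].

Momenta above $Q$ can also be included in the question whether the series determines the amplitude. Put $U_mg\,(t)=\int_t^\infty dt'\,e^{m(t-t')}g(t')$. Let ${\cal A}$ be the smallest algebra which contains the admissible functions and is closed under $I_n$ and $U_m$ for all positive integers $n,m$. It contains the convergent multi-chain integrals with integer powers and logarithms, for every ordering of $k_1,\dots,k_r$ and $Q$.

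**(C)** *The elements of ${\cal A}$ are determined by their perturbation series if and only if $\omega$ is irrational.*

If $\omega$ is rational, some positive integer $n$ is a multiple of $\omega$, and Eq. (19) with $N=n$ is a counterexample. For the converse I need three properties of an element of ${\cal A}$, each of which follows by induction on its construction.

1. It is bounded and has an asymptotic series in $\alpha$. Indeed $I_n$ and $U_m$ preserve bounds $O(\alpha^j)$, and the first order equations which they solve have polynomial solutions to any order in $\alpha$.
2. For $t\to-\infty$ it has an asymptotic expansion in terms $t^le^{(m+k\omega)t}$ with integers $l,m,k\ge0$. Admissible functions are power series in $e^{\omega t}$, $I_n$ creates no new exponent, and $U_m$ creates only $e^{mt}$.
3. It is an admissible combination of a finite list $Z_0=1,Z_1,Z_2,\dots$ in ${\cal A}$, such that $\dot Z_j+\nu_jZ_j$ is an admissible combination of earlier members for some integer $\nu_j$. The dot denotes $d/dt$. For a product one orders the products of members lexicographically, and for an integral one appends it to the list.

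Suppose that some nonzero $Z=\sum_{i\le j}g_iZ_i$ has a vanishing series, and take $j$ minimal for the given list, so that $g_j\not\equiv0$. The derivative $\dot Z$ lies in ${\cal A}$, and its series vanishes too, as one sees by integrating it. Hence
$$W=g_j(\dot Z+\nu_jZ)-\dot g_jZ \tag{20}$$
has a vanishing series. But $Z_j$ cancels in $W$, so $W=0$ by minimality. This gives $Z={\rm const}\cdot g_j\,e^{-\nu_jt}$.

A nonzero admissible function has a nonzero series, so $\nu_j>0$. For $t\to-\infty$, $Z$ behaves as $e^{(k'\omega-\nu_j)t}$, where $k'$ is the order of vanishing of $g_j$ at $\alpha_{IR}$. Property 2 then requires $(k'-k)\omega=m+\nu_j>0$ for some $k,m$. So $\omega$ is rational, and (C) is proved.

A multiple zero of $\beta$, such as occurs when two fixed points merge, allows no resonance at all. Let $B=b\,v^{q+1}(1+O(v))$ with $b>0$ and $q\ge1$. Eqs. (8) and (11) are unchanged, and Eq. (7) becomes
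$$v^{q+1}\frac{dY}{dv}=A(v)Y+g(v),\qquad A(0)=-N(\alpha_{IR})/b. \tag{21}$$
For holomorphic $A,g$ and invertible $A(0)$, such a system has a unique formal power series solution. This series is $q$-summable, to a true solution, in every direction $\varphi$ such that $q\varphi$ is not the argument of an eigenvalue of $A(0)$ [11]. The direction $\varphi=0$ qualifies, and the sum is bounded, so it is the exact $Y$.

On the ray $\arg v=\pi/q$, with $\tau=|v|^{-q}$, Eq. (21) reads $q\,dY/d\tau=AY+g$. This system is exponentially stable for $\tau\to\infty$. The difference between any solution and the formal series truncated before $v^j$ satisfies it with a source $O(v^j)$, and is therefore $O(v^j)$. In particular $Y_{PT}$ has the formal solution as its asymptotic series on this ray.

The rule replacing Eq. (10) is thus to continue $R_{PT}$ through the angle $\pi/q$ around the fixed point, expand it in $v$, and $q$-sum the expansion along $v>0$. This gives $R$ near the fixed point, and elsewhere by continuation along the real axis. The rule is again linear and the same for all amplitudes (7).

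I now return to a simple zero and to Eq. (1). The formula for $C$ in Eq. (4) turns out to be always true if $K$ is understood as a mean value. Indeed $R_{PT}=-Cv^{-s}+O(|v|^{1-s})+O(1)$ in $\Sigma$. Insert this into Eq. (16), write $\Gamma(s)w^{-s}=\int_0^\infty dx\,x^{s-1}e^{-xw}$, and use Eq. (15). The result is
$$C=-\Gamma(s)\,\lim_{\epsilon\to0^+}\ \frac{\displaystyle\int_0^{\infty e^{i\theta}}dz\,\frac{e^{-u_*z}\hat R(z)}{\Gamma(1+\epsilon z)}}{\displaystyle\int_0^\infty dz\,\frac{z^{s-1}}{\Gamma(1+\epsilon z)}}. \tag{22}$$
This holds for every admissible $\beta$ and every $n>0$, resonant or not.

The pointwise ansatz is more fragile. It was observed in [2] that each zero of a polynomial $\beta$ can contribute an exponential to $\hat R$ at large $z$, but the coefficients were left undetermined. Let ${\cal D}$ be the closed disc in the $\alpha$ plane with diameter $[0,\alpha_{IR}]$, which corresponds to ${\rm Re}\,u\ge u_*$.

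**(D)** *Let $R$ be given by Eq. (1), with $\beta$ holomorphic on ${\cal D}$. If $\beta$ has no zero in ${\cal D}$ other than $0$ and $\alpha_{IR}$, then*
$$\hat R(z+i0)=e^{u_*z}z^{s-1}\left[-\frac C{\Gamma(s)}+O(1/z)\right]. \tag{23}$$
*If instead $\beta$ has a zero $\alpha_1$ in the interior of ${\cal D}$, then for all $n>0$ outside a discrete set*
$$\limsup_{z\to+\infty}\frac1z\ln|\hat R(z+i0)|\ \ge\ {\rm Re}\,\frac1{\alpha_1}\ >\ \frac1{\alpha_{IR}}. \tag{24}$$
*For a four-loop beta function with such a zero, Eq. (24) holds whenever $n/\omega$ is not an integer.*

For the proof, choose $r$ so that $B$ is holomorphic and nonzero for $|u|\ge r$. The transform $\hat B$ is now entire and of exponential type. The estimate following Eq. (11) therefore holds on all rays $0<\theta<2\pi$, locally uniformly in $\theta$. Rotating the ray shows that $R_{PT}=O(1/u)$ at large $|u|$ for $-\pi\le\arg u\le\pi/3$. The equation
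$$\frac{dR_{PT}}{du}=\frac nB\left(\frac1u-R_{PT}\right) \tag{25}$$
has bounded coefficients for $|u|\ge r$, so $|R_{PT}|\le Me^{M|u|}$ there for $|\arg u|\le\pi$.

Invert the Laplace transform for $\arg z=\pi/4$. By Jordan's lemma the ends of the inversion line can be bent to the directions $-\pi$ and $\pi/3$. For $|z|>4M$ the upper end can be turned further, to $\pi$. This gives
$$\hat R(z)=\frac1{2\pi i}\int_{\cal H}du\,e^{zu}R_{PT}(u), \tag{26}$$
where ${\cal H}$ encircles the half-line $u\le0$ counterclockwise at distance $r$. The integral is holomorphic for ${\rm Re}\,z>M$, so it also represents $\hat R(z+i0)$ at large real $z$.

If there is no further zero in ${\cal D}$, then $u_*$ is the only singular point in some half-plane ${\rm Re}\,u\ge u_*-\delta$. Pull ${\cal H}$ into ${\rm Re}\,u\le u_*-\delta$, except for a loop around $[u_*-\delta,u_*]$. The part outside the loop contributes $O(e^{(u_*-\delta)z})$. On the loop $R_{PT}=R-Cv^{-s}(1+O(v))$, and the holomorphic $R$ drops out. Watson's lemma for loop integrals replaces $v^{j-s}$ by $z^{s-j-1}/\Gamma(s-j)$, which proves Eq. (23). This case covers three loops, where all zeros are real. It also covers any fixed loop order close enough to the Banks-Zaks limit, where $\alpha_{IR}\to0$ and the other nonzero roots stay away from the origin.

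In the opposite case, let $u_1=1/\alpha_1$ be a zero of $B$ with the largest real part. Suppose Eq. (24) is false, so that $\hat R(z+i0)=O(e^{az})$ with $u_*<a<{\rm Re}\,u_1$. Eq. (26) bounds $\hat R$ exponentially between the Borel ray and the real axis, so the far end of the ray can be laid along that axis. It follows that $R_{PT}$ is holomorphic for ${\rm Re}\,u>a$, and in particular at $u_1$.

Write Eq. (25) as $d\,[e^{nt}(R_{PT}-\alpha)]=-e^{nt}d\alpha$, and define
$$J(n)=\int e^{nt}\,d\alpha. \tag{27}$$
The path follows the lower half of ${\cal H}$ from $u=-\infty$, continues in ${\rm Re}\,u>{\rm Re}\,u_1$ to a small neighborhood of $u_1$, and ends at $u_1$ along a straight segment. The function $t=\int du/B$ is continued along it. At the initial end $t\simeq u/\beta_0$, so $e^{nt}(R_{PT}-\alpha)\to0$. There are two cases at the final end.

- If $u_1$ is a multiple zero, choose the last segment so that $t\to\infty$ with $\arg t\to\pi$. Then $J$ is holomorphic for ${\rm Re}\,n>0$, and the boundedness of $R_{PT}$ at $u_1$ forces $J(n)=0$.
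- If $u_1$ is simple, put $\omega_1=B'(u_1)$. Then $e^{nt}$ is $(u-u_1)^{n/\omega_1}$ times a nonvanishing holomorphic function. Termwise integration on the last segment defines $J$ as a meromorphic function for ${\rm Re}\,n>0$, with poles only where $-n/\omega_1$ is a positive integer. Away from these values, $R_{PT}+J(n)e^{-nt}$ is holomorphic at $u_1$ while $e^{-nt}$ is not. Again $J(n)=0$.

In both cases dominated convergence gives $J(n)\to\int d\alpha=\alpha_1\ne0$ for $n\to0^+$. The zeros of $J$ are therefore isolated, which proves Eq. (24) outside a discrete set.

At four loops, $B=\beta_0(u-u_*)(u-u_1)(u-\bar u_1)/u^3$ with ${\rm Im}\,u_1>0$, and the three zeros are the only finite singular points of Eq. (25). If Eq. (24) were false, $R_{PT}$ would be holomorphic in the whole plane cut along $(-\infty,u_*]$. So would its mirror image $\overline{R_{PT}(\bar u)}$, and the two would differ by a multiple of $e^{-nt}$.

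Let $\phi=\arg u_1$ and $\psi=\arg(u_1-u_*)$, so that $0<\phi<\psi<\pi/2$. Then $\arg\omega_1=\psi+\pi/2-3\phi$ lies strictly between $-\pi/2$ and $\pi$. Thus $\omega_1$ is not negative, $e^{-nt}$ is singular at $u_1$, and the multiple must vanish. Hence $R_{PT}$ equals its mirror image, and is $O(1/u)$ on both sides of the cut.

The jump across the cut is also a multiple of $e^{-nt}$. This function is unbounded for $u\to-\infty$, so the jump vanishes. Then $R_{PT}=R-Ce^{-nt}$ is single-valued around $u_*$, which for non-integer $s$ means $C=0$. But now $R_{PT}$ is entire and tends to zero at infinity, so it vanishes identically. This contradicts $R_{PT}\simeq\alpha$ and completes the proof of (D).

An explicit example is
$$\beta=-\beta_0\,\alpha^2(1-\alpha)(1-4\alpha+5\alpha^2), \tag{28}$$
for which $\alpha_{IR}=1$, $\omega=2\beta_0$ and $u_1=2+i$. Whenever $n/(2\beta_0)$ is not an integer, the exponential growth rate of $\hat R$ is at least 2, whereas the ansatz predicts 1. Eqs. (10) and (22) remain exact.

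In summary, with an IR fixed point of perturbative origin the power corrections of the amplitudes (7) are fixed by the perturbation series through one observable-independent rule, and the resonances $\Delta_i=p\omega$ are the only obstruction. For a real amplitude, Eq. (17) also gives an infinite set of sum rules, ${\rm Im}\,\mu_k=0$, for the renormalon discontinuity. The first says that the fixed point value $r_0+\mu_0$ has no renormalon ambiguity, in line with the conformal constraint discussed in [12].

The scope of these results is that of the model. For a Feynman kernel with an infinite tower of powers, Eq. (10) applies to each non-resonant term, and I do not claim it for the summed Borel transform. When momenta above $Q$ are included, (C) gives uniqueness but no explicit formula. Finally, nothing here constrains condensates of a non-trivial vacuum, which would add homogeneous solutions of Eq. (7) at large $Q$.
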